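\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Sharp growth conditions for nonlocal equations]{Sharp growth conditions for the continuity of solutions to fractional nonlocal equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlocal operator; N-function; non-doubling growth; local boundedness; modulus of continuity}

\begin{abstract}
We consider fractional $G$-Laplace equations of order $s$ with measurable kernels, without the $\Delta_2$ and $\nabla_2$ conditions. We prove that solutions are always locally bounded, and we characterize the functions $G$ for which they are all continuous, all H\"older continuous, or all of class $C^{0,s}$. The last property holds exactly when the $\Delta_2$ condition fails at infinity.
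\end{abstract}

\maketitle

\section{Introduction}

We are concerned with interior regularity for the equation
\begin{equation}\label{pde}
\mathcal Lu=0\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^n$, $n\ge1$, is a bounded domain, $0<s<1$ and
\[
\mathcal Lu(x):=\mathrm{p.v.}\int_{\R^n}g\left(\frac{u(x)-u(y)}{|x-y|^s}\right)K(x,y)\frac{dy}{|x-y|^s}.
\]
The kernel is measurable and symmetric, and for some $0<\lambda\le\Lambda$,
\begin{equation}\label{kernel}
\lambda|x-y|^{-n}\le K(x,y)\le\Lambda|x-y|^{-n}.
\end{equation}
Our only standing assumption on the nonlinearity is that
\begin{equation}\label{g}
g:\R\to\R\ \text{ is odd, continuous, strictly increasing and unbounded.}
\end{equation}
We write $G(t):=\int_0^tg(\tau)\,d\tau$. Our purpose is to decide, for every such $g$, how regular the solutions must be.

For linear equations with measurable kernels, H\"older estimates are due to Kassmann \cite{Kas} and to Caffarelli, Chan and Vasseur \cite{CCV}. The case $g(t)=|t|^{p-2}t$ was treated by Di Castro, Kuusi and Palatucci \cite{DKP}; see also Cozzi \cite{Coz}. Much more is known for the fractional $p$-Laplacian itself \cite{BT,BLS}, but those results rely on the regularity of its kernel.

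General growth has been studied under the condition
\begin{equation}\label{pq}
1<p\le\frac{tg(t)}{G(t)}\le q<\infty\qquad(t>0),
\end{equation}
which is modeled on Lieberman's local theory \cite{Lie} and says that $G$ satisfies both the $\nabla_2$ and the $\Delta_2$ condition. Our starting point is the theorem of Byun, Kim and Ok \cite[Theorem 1.1]{BKO}: under \eqref{pq}, weak solutions are locally bounded and belong to $C^{0,\alpha}_{\rm loc}(\Omega)$ for some $\alpha=\alpha(n,s,p,q,\lambda,\Lambda)>0$. Related results were obtained by Fern\'andez Bonder, Salort and Vivas \cite{FSV} and by Chaker, Kim and Weidner \cite{CKW1}. Harnack inequalities followed in \cite{BKS,CKW2,FZ}, and Schleef \cite{Sch} has recently extended the H\"older estimate to general interaction measures on metric spaces. All these continuity results use both bounds in \eqref{pq}. Outside that range, continuity follows from the embedding theorems of \cite{ACPS} when $G$ grows fast enough. For local non-doubling problems with lower growth rate above the dimension, see \cite{HHJ}.

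We replace \eqref{pq} by necessary and sufficient conditions. For $\nu\in(0,1)$ set
\[
\sigma_\nu(t):=\frac{g^{-1}(\nu g(t))}{t}\in(0,1)\quad(t>0),\qquad \Theta_\nu(t):=\int_1^t\sigma_\nu(\tau)\frac{d\tau}{\tau}\quad(1\le t\le\infty).
\]
By a \emph{solution} we mean a local minimizer of the energy associated with \eqref{pde}. Every weak solution is one, and all our counterexamples are bounded weak solutions. These notions, the tail and the class $L^g_s(\R^n)$ are defined in Section~\ref{sec2}.

\begin{theorem}\label{main}
Fix $n\ge1$, $0<s<1$ and $g$ as in \eqref{g}. Every solution to \eqref{pde} is locally bounded. Let $\mathcal S(g)$ be the family of all solutions in $L^g_s(\R^n)$, for all $\Omega$, $\lambda$, $\Lambda$ and all kernels satisfying \eqref{kernel}.
\begin{enumerate}
\item[(i)] Every $u\in\mathcal S(g)$ is continuous in $\Omega$ if and only if
\[
\int_1^\infty\frac{g^{-1}(\nu g(t))}{t^2}\,dt=\infty\qquad\text{for every }\nu\in(0,1).
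\]
\item[(ii)] Every $u\in\mathcal S(g)$ belongs to $C^{0,\alpha}_{\rm loc}(\Omega)$ for some $\alpha>0$ if and only if
\[
\liminf_{t\to\infty}\frac{\log g(t)}{\log t}>0\qquad\text{or}\qquad\limsup_{t\to\infty}\frac{g(2t)}{g(t)}=\infty.
\]
If the lower limit is at least $\gamma>0$, one can take $\alpha=\alpha(n,s,\Lambda/\lambda,\gamma)$.
\item[(iii)] Every $u\in\mathcal S(g)$ belongs to $C^{0,s}_{\rm loc}(\Omega)$ if and only if $\limsup_{t\to\infty}g(2t)/g(t)=\infty$.
\item[(iv)] Some $u\in\mathcal S(g)$ belongs to no space $C^{0,\alpha}_{\rm loc}(\Omega)$ with $\alpha>s$.
\end{enumerate}
\end{theorem}

The positive assertions come from estimates whose constants do not depend on $g$.

\begin{theorem}\label{est}
There are $c\ge1$, $\nu,\kappa\in(0,1)$ and $D\ge1/\nu$, depending only on $n$, $s$ and $\Lambda/\lambda$, such that the following holds for every solution $u$ and every $B_r=B_r(x_0)\Subset\Omega$. First,
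\begin{equation}\label{sup}
\|u\|_{L^\infty(B_{r/2})}\le\frac c{r^n}\int_{B_r}|u|\,dx+cr^sG^{-1}\left(\frac1{r^n}\int_{B_r}\int_{\R^n}G\left(\frac{u(x)-u(y)}{|x-y|^s}\right)\frac{dy\,dx}{|x-y|^n}\right).
\end{equation}
Next, if $T>0$ satisfies
\begin{equation}\label{T}
Tr^s\ge c\|u\|_{L^\infty(B_r)}\qquad\text{and}\qquad\nu g(T)\ge r^s\Tail(4u;x_0,r),
\end{equation}
then
\begin{equation}\label{mod}
\osc_{B_\rho}u\le cTr^s\exp\left(-\kappa\int_T^{T(r/\rho)^{s/2}}\sigma_\nu(t)\frac{dt}t\right)\qquad(0<\rho\le r).
\end{equation}
Finally, if $u$ is continuous in $\Omega$, and $T$ satisfies \eqref{T} and $g(2T)\ge Dg(T)$, then
\begin{equation}\label{Cs}
|u(x)-u(x_0)|\le4T|x-x_0|^s\qquad(x\in B_r).
\end{equation}
\end{theorem}

In particular, the two halves of \eqref{pq} can be separated in the theorem of \cite{BKO}.

\begin{corollary}\label{cor}
Let $u$ be a solution and $B_r=B_r(x_0)\Subset\Omega$.
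\begin{enumerate}
\item[(a)] If $tg(t)\le qG(t)$ for $t>0$, then, with $c=c(n,s,\Lambda/\lambda,q)$,
\[
\|u\|_{L^\infty(B_{r/2})}\le cr^sG^{-1}\left(\frac1{|B_r|}\int_{B_r}G\left(\frac{u}{r^s}\right)dx\right)+r^sg^{-1}(r^s\Tail(u;x_0,r)).
\]
\item[(b)] If $p>1$ and $pG(t)\le tg(t)$ for $t>0$, then, with $c,\alpha>0$ depending only on $n,s,\Lambda/\lambda,p$,
\[
\osc_{B_\rho}u\le c\left(\frac\rho r\right)^\alpha\Big[\|u\|_{L^\infty(B_r)}+r^sg^{-1}(r^s\Tail(4u;x_0,r))\Big]\qquad(0<\rho\le r).
\]
\item[(c)] There is $p_0=p_0(n,s,\Lambda/\lambda)$ such that (b) holds with $\alpha=s$ when $p\ge p_0$.
\end{enumerate}
\end{corollary}

To our knowledge, (c) is new even for $g(t)=|t|^{p-2}t$, where Morrey's embedding gives only the exponent $s-n/p$.

\begin{remark}\rm
For $g(t)=e^t-1$, $t\ge0$, solutions in $L^g_s(\R^n)$ are locally $C^{0,s}$. For $g(t)=\log(1+t)$ they may jump across a hyperplane. If $g(t)=t^{1/(\log\log t)^\beta}$ for large $t$, with $\beta>0$, then $\log\sigma_\nu(t)\sim(\log\nu)(\log\log t)^\beta$. Thus continuity holds exactly when $\beta<1$, while H\"older continuity fails for every $\beta$. Regularity is not monotone in $g$, since a function satisfying the condition in (iii) can tend to infinity arbitrarily slowly.

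The necessity statements concern the class of all measurable kernels, with unrestricted ratio $\Lambda/\lambda$. We do not claim them for $K=|x-y|^{-n}$. Also, unlike those of \cite{CKW1}, our constants are not uniform as $s\to1$.
\end{remark}

The usual Caccioppoli and logarithmic estimates use $\Delta_2$ to take constants out of $G$. We instead truncate $u$ along Lipschitz barriers, an idea from \cite{CCV}, and obtain a balance of fluxes that uses only the monotonicity of $g$. As in \cite{CCV,Coz}, the gain comes from the interaction between upper and lower level sets. The proof of \eqref{Cs} rests on a further observation. If $g$ increases abruptly at some level, a large flux can be carried only by pairs of points whose difference quotient exceeds that level. Since $t\mapsto t^s$ is strictly subadditive, two consecutive such pairs of comparable length produce a longer pair with a definitely larger quotient. This prevents the quotients from crossing the level as the scale decreases. Strict subadditivity is also basic to the H\"older infinity Laplacian of Chambolle, Lindgren and Monneau \cite{CLM}.

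Section~\ref{sec2} contains definitions and elementary facts. In Section~\ref{sec3} we derive the flux inequality and two lemmas of De Giorgi type. Theorem~\ref{est} and Corollary~\ref{cor} are proved in Section~\ref{sec4}. In Section~\ref{sec5} we construct the counterexamples and deduce Theorem~\ref{main}.

\section{Preliminaries}\label{sec2}

Dividing $K$ by $\lambda$, we assume $\lambda=1$. The letter $c$ stands for a positive constant depending only on $n,s,\Lambda$, unless further dependence is indicated. Inequalities between measurable functions, suprema and oscillations are understood up to null sets, and continuity refers to a suitable representative. We write
\[
D^sv(x,y):=\frac{v(x)-v(y)}{|x-y|^s},\qquad C_\Omega:=(\Omega\times\R^n)\cup(\R^n\times\Omega).
\]

\subsection{N-functions}
The function $G$ is even and strictly convex, and $G^{-1}$ denotes its inverse on $[0,\infty)$. For $a,b\ge0$,
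\begin{equation}\label{elem}
g(a+b)\le g(2a)+g(2b),\qquad G(a)\le ag(a),\qquad bg(a)\le G(a+b).
\end{equation}
If $tg(t)\le qG(t)$, then $G(t)/t^q$ is nonincreasing, so
\begin{equation}\label{gq}
g(Mt)\le qM^{q-1}g(t)\qquad(M\ge1,\ t\ge0).
\end{equation}
If $pG(t)\le tg(t)$, then $G(t)/t^p$ is nondecreasing, and \eqref{elem} gives
\begin{equation}\label{gp}
g(Mt)\ge\left(\frac{2M}3\right)^p\frac{G(3t/2)}{Mt}\ge\frac13\left(\frac{2M}3\right)^{p-1}g(t)\qquad(M\ge2,\ t>0).
\end{equation}
We call $g$ \emph{doubling at infinity} if $\limsup_{t\to\infty}g(2t)/g(t)<\infty$. In that case $g(Mt)/g(t)$ is bounded on $[t_0,\infty)$ for all $M,t_0>0$.

\begin{lemma}\label{theta}
Let $\nu\in(0,1)$.
\begin{enumerate}
\item[(a)] If $M\ge2$, $t\ge1$ and $g(Mt)\ge g(t)/\nu$, then $\Theta_\nu(2Mt)-\Theta_\nu(Mt)\ge1/(2M)$. Hence $\Theta_\nu(\infty)=\infty$ if $\limsup_{t\to\infty}g(2t)/g(t)>1/\nu$.
\item[(b)] $\Theta_\nu(t)\le1+\log(g(t)/g(1))/\log(1/\nu)$ for $t\ge1$.
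\item[(c)] Suppose that $\liminf_{t\to\infty}\log g(t)/\log t\ge\gamma>0$ and that $g(2t)\le D_0g(t)$ for large $t$. Then $\Theta_\nu(t)\ge c_*\log t$ for large $t$, where $c_*=c_*(\nu,\gamma,D_0)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $g^{-1}(\nu g(\tau))\ge t$ when $\tau\ge Mt$.

For (b), put $\tau_i=g^{-1}(\nu^{-i}g(1))$. On $[\tau_i,\tau_{i+1}]$ we have $g^{-1}(\nu g(\tau))\le\tau_i$, so this interval contributes at most $1$ to $\Theta_\nu$.

For (c), take the least $m\in\mathbb N$ such that $M=2^m$ satisfies $M^{\gamma/2}\ge1/\nu$. Let $N'$ be the number of $i\in\{0,\dots,N-1\}$ with $g(M^{i+1})\ge g(M^i)/\nu$. For large $N$,
\[
M^{3N\gamma/4}\le g(M^N)\le CD_0^{mN'}M^{N\gamma/2},
\]
where $C$ is independent of $N$. So $N'/N$ is eventually bounded below by a positive number depending only on $\gamma$ and $D_0$. By (a), $\Theta_\nu(2M^N)\ge N'/(2M)$, and (c) follows.
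\end{proof}

\subsection{Solutions and tail}
Let $\mathbb W^{s,G}(\Omega)$ be the convex set of measurable $v:\R^n\to\R$ such that $v|_\Omega\in L^1(\Omega)$ and
\[
\mathcal I_\Omega[v]:=\iint_{C_\Omega}G(D^sv)K\,dx\,dy<\infty.
\]

\begin{definition}
A function $u\in\mathbb W^{s,G}(\Omega)$ is a solution to \eqref{pde} if $\mathcal I_\Omega[u]\le\mathcal I_\Omega[v]$ for all $v\in\mathbb W^{s,G}(\Omega)$ that agree with $u$ outside a compact subset of $\Omega$. It is a weak solution if $g(D^su)D^su\,K\in L^1(C_\Omega)$ and
\begin{equation}\label{weak}
\iint_{C_\Omega}g(D^su)D^s\eta\,K\,dx\,dy=0
\end{equation}
for all $\eta\in\mathbb W^{s,G}(\Omega)$ with compact support in $\Omega$.
\end{definition}

The integral in \eqref{weak} converges absolutely because $|g(a)b|\le ag(a)+G(b)$. Testing with $(v-u)/2$ and using convexity, we see that weak solutions are solutions. Under \eqref{pq}, the weak solutions of \cite{BKO} are weak solutions in this sense.

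We use the tail of \cite{BKO}, which goes back to \cite{DKP}:
\[
\Tail(v;x,r):=\int_{\R^n\setminus B_r(x)}g\left(\frac{|v(y)|}{|y-x|^s}\right)\frac{dy}{|y-x|^{n+s}}.
\]
We say that $v\in L^g_s(\R^n)$ if
\[
\int_{\R^n}g\left(\frac{M|v(y)|}{(1+|y|)^s}\right)\frac{dy}{(1+|y|)^{n+s}}<\infty\qquad\text{for every }M>0.
\]
This class contains $L^\infty(\R^n)$. Under \eqref{pq} the factor $M$ is irrelevant, and we recover the class in \cite{BKO}. All we use about $v\in L^g_s(\R^n)$ is that $\Tail(4v;x,r)$ is locally bounded in $x$ for each $r>0$.

Our assumptions are invariant under scaling. If $u$ is a solution, $r,T,b>0$ and $k\in\R$, then
\begin{equation}\label{scale}
\frac{u(x_0+rx)-k}{Tr^s}\quad\text{is a solution for the nonlinearity}\quad\frac{g(Tt)}b
\end{equation}
and the kernel $r^nK(x_0+rx,x_0+ry)$. Corresponding tails are multiplied by $r^s/b$. Also, $-u$ is a solution.

\section{Auxiliary Estimates}\label{sec3}

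In this section $u$ is a solution, and balls without an indicated center are concentric. We regard
\[
J(x,y):=g\left(\frac{(u(x)-u(y))_+}{|x-y|^s}\right)\frac1{|x-y|^{n+s}}
\]
as the flux from $x$ to $y$. The next estimate bounds the flux leaving the set where $u$ exceeds a barrier by the flux entering it.

\begin{proposition}[Flux inequality]\label{flux}
Let $B_r\Subset\Omega$, $h>0$ and $0<\rho\le r$. Let $\psi$ be $L$-Lipschitz with $u\le\psi$ in $B_{2r}\setminus B_r$, and put
\[
\eta:=\chi_{B_r}\min\{(u-\psi)_+/h,1\},\qquad E:=\{\eta>0\}.
\]
If $\Tail((u-\psi(x))_+;x,\rho)$ is bounded for $x\in E$, then
\begin{equation}\label{fluxineq}
\begin{split}
\iint J(x,y)(\eta(x)-\eta(y))_+\,dx\,dy&\le c\left(\frac Lh\right)^sg(L\rho^{1-s})|E|\\
&\quad+\Lambda\int_E\eta(x)\Tail((u-u(x))_+;x,\rho)\,dx.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
On $P:=\{(x,y):\eta(x)>\eta(y)\}\subset E\times\R^n$ set
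\[
Q_\tau:=\tau^{-1}\big[G(D^s(u-\tau\eta))-G(D^su)\big],\qquad0<\tau\le h.
\]
Minimality and symmetry give $\iint_PQ_\tau K\ge0$. By convexity, $Q_\tau$ decreases to $-g(D^su)D^s\eta$ as $\tau\downarrow0$.

We check that $(Q_h)_+K$ is integrable on $P$. Let $v=u-h\eta$. On $P$ we have $v(x)\ge\psi(x)$ and $Q_h\le-g(D^sv)D^s\eta$. Therefore
\[
Q_h\le g\left(\frac{(u(y)-\psi(x))_+}{|x-y|^s}\right)|x-y|^{-s},
\]
and the hypothesis on the tail handles the region $|x-y|\ge\rho$. If $|x-y|<\rho$, then $y\in B_{2r}$ and $\eta(y)<1$, so $v(y)\le\psi(y)$. Thus $Q_h>0$ forces $0<v(y)-v(x)\le L|x-y|$, and then $Q_h\le G(L|x-y|^{1-s})/h$. This bound is integrable against $K$ for $x\in E$, $|x-y|<\rho$.

By monotone convergence and \eqref{kernel},
\[
\iint_PJ(x,y)(\eta(x)-\eta(y))\,dx\,dy\le\Lambda\iint_PJ(y,x)(\eta(x)-\eta(y))\,dx\,dy.
\]
On the right, the pairs with $|x-y|\ge\rho$ contribute at most the last term of \eqref{fluxineq}. If $|x-y|<\rho$ and $J(y,x)>0$, then $(u-\psi)(x)>(u-\psi)(y)$ and $u(y)>u(x)$. Hence
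\[
0<u(y)-u(x)\le L|x-y|,\qquad\eta(x)-\eta(y)\le\min\{1,L|x-y|/h\}.
\]
Since $\int_{\R^n}\min\{1,L|z|/h\}|z|^{-n-s}dz=c(L/h)^s$, these pairs contribute at most the first term.
\end{proof}

\begin{lemma}\label{dg}
There is $c_0=c_0(n,s,\Lambda)>0$ with the following property. Let $B_r\Subset\Omega$, $k\in\R$, $T>0$ and $A\ge1$. Suppose that $u\le k+ATr^s$ in $B_{2r}$ and
\[
\sup_{x\in B_r}r^s\Tail((u-k)_+;x,r)\le Ag(AT),\qquad|B_r\cap\{u>k\}|\le c_0A^{-\frac n{s(1-s)}}r^n.
\]
Then $u\le k+Tr^s$ in $B_{r/2}$.
\end{lemma}

\begin{proof}
By \eqref{scale} we may take $B_r=B_1(0)$, $k=0$ and $T=1$. Let $L=2A$ and $\rho_0\in(0,1)$, and define
\[
\rho_j=2^{-j}\rho_0,\qquad h_j=2L\rho_j^s,\qquad\psi_j(x)=L(|x|-\tfrac12)_++\sum_{i<j}h_i,\qquad E_j=B_1\cap\{u>\psi_j\}.
\]
Note that $u\le\psi_j$ in $B_2\setminus B_1$.

Suppose that $|E_j|\le\frac12|B_{\rho_j}|$, and apply Proposition~\ref{flux} with $\psi_j$, $h_j$ and $\rho=1$. If $x\in E_{j+1}$, then $\eta(x)=1$. At least half of $B_{\rho_j}(x)$ consists of points $y$ with $\eta(y)=0$, and for these
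\[
u(x)-u(y)\ge h_j-L\rho_j\ge L|x-y|^s.
\]
It follows that
\[
g(L)\rho_j^{-s}|E_{j+1}|\le cg(L)\big(\rho_j^{-s^2}+A\big)|E_j|,\qquad\text{so}\qquad|E_{j+1}|\le cA\rho_0^{s(1-s)}|E_j|.
\]
Choose $\rho_0=(c_1A)^{-1/(s(1-s))}$ with $c_1=c_1(n,s,\Lambda)$ large. Then $|E_{j+1}|\le2^{-n}|E_j|\le\frac12|B_{\rho_{j+1}}|$, and also $\sum_jh_j\le1$. For a suitable $c_0$ the hypothesis gives $|E_0|\le\frac12|B_{\rho_0}|$. By induction $|E_j|\to0$, so $u\le1$ in $B_{1/2}$.
\end{proof}

\begin{lemma}\label{growth}
For $A\ge4$ there is $\nu=\nu(n,s,\Lambda,A)\in(0,1)$ with the following property. Let $B_{4r}\Subset\Omega$, and let $d,t>0$ satisfy $g(Ad)\le\nu g(t)$. Suppose that $u\le M$ in $B_{4r}$, that $u\le M-4tr^s$ on at least half of $B_r$, and that
\[
\sup_{x\in B_{2r}}r^s\Tail((u-M+4dr^s)_+;x,r)\le Ag(Ad).
\]
Then $u\le M-dr^s$ in $B_{r/2}$.
\end{lemma}

\begin{proof}
Take $B_r=B_1(0)$ and note that $4d\le t$. Apply Proposition~\ref{flux} in $B_2$ with
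\[
\psi(x)=M-4d+4d(|x|-1)_+,\qquad h=2d,\qquad\rho=1.
\]
If $x,y\in B_1$, $u(x)>M-2d$ and $u(y)\le M-4t$, then $\eta(x)=1$, $\eta(y)=0$ and $J(x,y)\ge2^{-n-s}g(t)$. Therefore
\[
g(t)|B_1\cap\{u>M-2d\}|\le cAg(Ad)\le cA\nu g(t).
\]
For small $\nu$, Lemma~\ref{dg} applies with $k=M-2d$ and $T=d$.
\end{proof}

\section{Proof of Theorem~\ref{est}}\label{sec4}

\subsection{Local boundedness}
We start with an a priori estimate.

\begin{lemma}\label{apriori}
Let $b\ge0$, $H\ge1$, $m>0$ and $N=n+\frac{bn}{s(1-s)}$. Let $v$ be a solution in $B_1=B_1(0)$ that is bounded in $B_1$, with $\|v\|_{L^1(B_1)}\le m$. Suppose that
\begin{equation}\label{tailhyp}
\Tail((v-k)_+;x,\rho)\le H\rho^{-b}g(1)\quad\text{whenever }B_\rho(x)\subset B_1\text{ and }k\rho^n\ge Hm.
\end{equation}
Then $v\le6\cdot2^N+Cm$ in $B_{1/2}$, where $C=C(n,s,\Lambda,b,H)$.
\end{lemma}

\begin{proof}
Let $S=\sup_{B_1}(1-|x|)^Nv_+(x)$. It suffices to rule out $S\ge\max\{6,C_1m\}$ for a large $C_1$. Assume this inequality. Pick a Lebesgue point $x_1$ with $(1-|x_1|)^Nv(x_1)>S/2$, and put $\rho=(1-|x_1|)/4$ and $k=v(x_1)/3$. Then
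\[
k\ge\frac S{6(4\rho)^N}\ge1,\qquad v\le6\cdot2^Nk\ \text{ in }B_{2\rho}(x_1),\qquad|B_1\cap\{v>k\}|\le\frac mk\le\frac{6(4\rho)^N}{C_1}.
\]
If $C_1$ is large, then $k\rho^n\ge Hm$. By the choice of $N$, Lemma~\ref{dg} then applies in $B_\rho(x_1)$ with $T=k\rho^{-s}\ge1$ and $A=6\cdot2^NH\rho^{-b}$. It gives $v\le2k$ near $x_1$, contradicting $v(x_1)=3k$.
\end{proof}

\begin{proof}[Proof of \eqref{sup}]
By \eqref{scale} it suffices to prove $|u|\le c$ in $B_{1/2}$ when $B:=B_1(0)\Subset\Omega$, $\|u\|_{L^1(B)}\le1$ and $\mathcal I_B[u]\le2\Lambda G(1)$.

\emph{Step 1.} We approximate $u$ by bounded solutions. Fix a ball $B'$ with $B\Subset B'\subset\Omega$. Since $|t|\le1+G(t)/G(1)$,
\[
\int_B\int_{B'}\frac{|v(x)-v(y)|}{|x-y|^{n+s/2}}\,dy\,dx\le C(1+\mathcal I_B[v]),
\]
with $C$ independent of $v$. Thus a sequence with bounded energy and with $|v|\le|u|$ outside $B$ is bounded in $W^{s/2,1}(B)$. This space is compactly embedded in $L^1(B)$ \cite[Theorem 7.1]{DPV}.

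Let $u_j=\max\{-j,\min\{u,j\}\}$. Truncation does not increase the energy. So, by compactness and Fatou's lemma, $\mathcal I_B$ has a minimizer $v_j$ among the functions equal to $u_j$ outside $B$, and it satisfies
\[
|v_j|\le j,\qquad\mathcal I_B[v_j]\le\mathcal I_B[u_j]\le\mathcal I_B[u].
\]
A subsequence converges in $L^1(B)$ and almost everywhere to some $v$ with $v=u$ outside $B$ and $\mathcal I_B[v]\le\mathcal I_B[u]$. Strict convexity and the minimality of $u$ give $v=u$. It is therefore enough to bound $v_j$ in $B_{1/2}$ when $\|v_j\|_{L^1(B)}\le2$.

\emph{Step 2.} We verify \eqref{tailhyp} for $v=\pm v_j$, with $m=2$, $b=0$ and a large $H=H(n,s,\Lambda)$. Let $|y-x|\ge\rho$ and $v(y)>k$. The ball of radius $\rho/2$ centered at $x+\frac\rho2\frac{y-x}{|y-x|}$ lies in $B$, and its points $z$ satisfy $|z-y|\le|x-y|$. Since
\[
|B\cap\{v>k/2\}|\le4/k\le2\rho^n/H,
\]
we have $v(z)\le k/2$ on at least half of that ball. For such $z$, the last inequality of \eqref{elem} gives
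\[
\frac k2\,g\left(\frac{v(y)-k}{|x-y|^s}\right)\frac1{|x-y|^{n+s}}\le G\left(\frac{v(y)-k/2}{|x-y|^s}\right)\frac1{|x-y|^n}\le\frac{G(D^sv(y,z))}{|y-z|^n}.
\]
Averaging in $z$ and integrating in $y$, we find
\[
\Tail((v-k)_+;x,\rho)\le\frac{c\,\mathcal I_B[v]}{k\rho^n}\le\frac{cG(1)}H\le g(1).
\]
Lemma~\ref{apriori} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}(a)]
Take $B_r=B_1(0)$; by \eqref{sup}, $u$ is bounded there. Let $b=n+sq$, let $N$ be as in Lemma~\ref{apriori}, and put
\[
\delta=\frac1{6\cdot2^N},\qquad T_1=G^{-1}\left(\frac1{|B_1|}\int_{B_1}G(u)\,dx\right),\qquad T_2=g^{-1}(\Tail(u;0,1)).
\]
We may assume $T_1>0$, $T_2<\infty$ and, by scaling, $T_1+\delta T_2=1$. If $B_\rho(x)\subset B_1$ and $|y-x|\ge\rho$, then $|y-x|\ge\frac\rho2\max\{1,|y|\}$. Using \eqref{gq} and $g(t)\le g(1)+qG(t)$, we get for $k\ge0$
\[
\Tail((\pm u-k)_+;x,\rho)\le q\left(\frac2\rho\right)^b\left[\int_{B_1}g(|u|)\,dy+g(1/\delta)\right]\le H\rho^{-b}g(1),
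\]
where $H=H(n,s,q)$. By Jensen's inequality we may take $m=|B_1|T_1$ in Lemma~\ref{apriori}. Hence $|u|\le\delta^{-1}(T_1+\delta T_2)+Cm$ in $B_{1/2}$, as required.
\end{proof}

\subsection{Modulus of continuity}

\begin{proof}[Proof of \eqref{mod}]
Let $A=A(n,s)\ge4$ be large, and let $\nu$ be given by Lemma~\ref{growth}. Put $r_j=8^{-j}r$, $\rho_j=r_j/4$ and $B^j=B_{r_j}(x_0)$. Starting from $t_0=T$, define
\[
d_j=\frac{g^{-1}(\nu g(t_j))}A,\qquad t_{j+1}=8^s\left(t_j-\frac{d_j}8\right),\qquad\omega_j=8t_j\rho_j^s.
\]
Since $d_j\le t_j/A$, for large $A$ we have $8^{s/2}\le t_{j+1}/t_j\le8$. In particular $d_j$ increases with $j$. Moreover,
\begin{equation}\label{omega}
\omega_{j+1}=\omega_j-d_j\rho_j^s=\omega_j\left(1-\frac{\sigma_\nu(t_j)}{8A}\right).
\end{equation}

We construct nested intervals $[m_j,M_j]$ of length $\omega_j$ such that $m_j\le u\le M_j$ in $B^j$. By \eqref{T} we can take $M_0=-m_0=\omega_0/2$. Suppose the intervals have been chosen up to the index $j$. Replacing $u$ by $-u$ if necessary, we may assume that $u\le M_j-\omega_j/2=M_j-4t_j\rho_j^s$ on at least half of $B_{\rho_j}(x_0)$.

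Let $x\in B_{2\rho_j}(x_0)$ and $|y-x|\ge\rho_j$. For $i\le j$,
\[
M_i-M_j\le\omega_i-\omega_j=\sum_{l=i}^{j-1}d_l\rho_l^s\le\frac{d_j\rho_i^s}{1-8^{-s}}.
\]
If $y\in B^i\setminus B^{i+1}$ with $i<j$, then $u(y)\le M_i$ and $|x-y|\ge\rho_i/4$. If $y\notin B^0$, then $u(y)\le M_0+|u(y)|$ and $|x-y|\ge|y-x_0|/2\ge\rho_0$. So in all cases, with $A_0=4+4/(1-8^{-s})$,
\[
\frac{(u(y)-M_j+4d_j\rho_j^s)_+}{|x-y|^s}\le A_0d_j+\frac{2|u(y)|}{|y-x_0|^s}\chi_{\R^n\setminus B^0}(y).
\]
By \eqref{T}, $r^s\Tail(4u;x_0,r)\le g(Ad_0)\le g(Ad_j)$. Hence \eqref{elem} yields
\[
\rho_j^s\Tail((u-M_j+4d_j\rho_j^s)_+;x,\rho_j)\le c(n,s)\big[g(2A_0d_j)+g(Ad_j)\big]\le Ag(Ad_j)
\]
for large $A$. Lemma~\ref{growth} gives $u\le M_j-d_j\rho_j^s=:M_{j+1}$ in $B^{j+1}$. With $m_{j+1}=m_j$, this completes the induction.

Now let $r_{j+1}<\rho\le r_j$. Then $T(r/\rho)^{s/2}\le t_{j+1}$. Since $t\sigma_\nu(t)$ is increasing and $\sigma_\nu<1$,
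\[
\int_{t_0}^{t_{j+1}}\sigma_\nu(t)\frac{dt}t\le8\sum_{i=1}^{j+1}\sigma_\nu(t_i)\le16+8\sum_{i=0}^{j-1}\sigma_\nu(t_i).
\]
As $\osc_{B_\rho}u\le\omega_j$, this and \eqref{omega} give \eqref{mod} with $\kappa=1/(64A)$.
\end{proof}

\subsection{H\"older continuity with exponent $s$}
We turn to \eqref{Cs}. Set
\[
\theta=3^{-1/(1-s)},\qquad\beta=\frac{3^s-1}{2^s}<1,\qquad\zeta=\frac{1-\beta}2.
\]
Since $(a+b)^s-b^s$ decreases in $b$,
\begin{equation}\label{subadd}
(a+b)^s\le b^s+\beta a^s\qquad\text{for }b\ge a/2>0.
\end{equation}
We will choose first $\delta\in(0,1/8)$ and then $\ep\in(0,\delta)$, both small and depending only on $n,s,\Lambda$. We require from the outset that
\begin{equation}\label{delta}
(1+8\delta)\beta\le1-\zeta,\qquad\left(\frac\zeta{8\delta}\right)^{1/s}\ge\frac2\theta.
\end{equation}
Let $R=16/\delta$, let $N$ be the least positive integer with $2^{1/N}\le1+\delta$, and let $D=\max\{\ep^{-2N},1/\nu\}$.

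If $g(2T)\ge Dg(T)$, then one of the numbers $T'=2^{i/N}T$, $0\le i<N$, satisfies $g((1+\delta)T')\ge\ep^{-2}g(T')$. Apply \eqref{scale} with the parameters $r/R$, $T'$, $k=0$ and $b=g(T')/\ep$. Taking $c\ge4R^s$ in \eqref{T}, we obtain a continuous solution in $B_R=B_R(0)$ with
\begin{equation}\label{norm}
g(1)=\ep,\qquad g(1+\delta)\ge1/\ep,\qquad|u|\le\tfrac14\ \text{ in }B_R,\qquad\Tail(4u;0,R)\le\ep.
\end{equation}
As $T'\le2T$, it suffices to show that
\begin{equation}\label{goal}
|u(y)-u(0)|\le2|y|^s\qquad(y\in B_R).
\end{equation}
From \eqref{norm} and \eqref{elem} we get, with $c=c(n,s)$,
\begin{equation}\label{far}
\Tail(u-k;x,1)\le c\ep\qquad\text{for }x\in B_{R/2},\ |k|\le\tfrac12.
\end{equation}

Put $g_1=g\chi_{(1,\infty)}$ and $d_r(x,y)=\max\{|x-y|,r\}$, and define
\[
\Phi_\pm(x,r):=\int_{B_R}g_1\left(\frac{\pm(u(x)-u(y))-\delta r^s}{d_r(x,y)^s}\right)\frac{dy}{d_r(x,y)^{n+s}}.
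\]
We call $(x,r)\in B_R\times(0,\infty)$ \emph{good} if
\begin{gather}
\Phi_+(x,r)\le r^{-s}\quad\text{and}\quad\Phi_-(x,r)\le r^{-s},\label{G1}\\
|u(y)-u(x)|\le(1+6\delta)r^s\quad\text{for all }y\in B_R\text{ with }|y-x|\le r.\label{G2}
\end{gather}
By \eqref{norm}, every pair with $r\ge1$ is good.

\begin{lemma}\label{step}
For suitable $\delta$ and $\ep$, the following holds under \eqref{norm}. Let $x_0\in B_{R/4}$ and $0<r<1$. Suppose that $(x,\rho)$ is good whenever $x\in B_R$, $\rho\ge(1+\delta)r$ and $|x-x_0|\le2\rho$. Then $(x_0,r)$ is good.
\end{lemma}

\begin{proof}
Applying \eqref{G2} at the scale $(1+\delta)\ell$, we have, for $x,y\in B_R$,
\begin{equation}\label{slope}
|u(x)-u(y)|\le(1+8\delta)\ell^s\le2\ell^s\quad\text{if }\ell\ge r,\ |x-x_0|\le2\ell,\ |x-y|\le\ell.
\end{equation}

\emph{Step 1.} Let $\gamma=\delta/8$. We show that there is $\mu=\mu(n,s,\Lambda,\delta)>0$ such that, for both signs,
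\begin{equation}\label{density}
\big|\{y\in B_{\gamma r}(x_1):\pm(u(y)-u(x_1))>-\gamma r^s\}\big|\ge\mu r^n\qquad\text{if }|x_1-x_0|\le r.
\end{equation}
Consider the plus sign, and let $k=u(x_1)-\gamma r^s$. By \eqref{slope}, $u(y)-k\le3d_r(x_1,y)^s$ in $B_R$. In particular $u\le k+3r^s$ in $B_{2\gamma r}(x_1)$. If $x\in B_{\gamma r}(x_1)$ and $|y-x|\ge\gamma r$, then $d_r(x_1,y)\le|x-y|/\gamma$. Together with \eqref{far}, this gives
\[
(\gamma r)^s\Tail((u-k)_+;x,\gamma r)\le cg(3/\gamma).
\]
Thus the upper bound and the tail bound in Lemma~\ref{dg} hold for $B_{\gamma r}(x_1)$, with $T=\gamma^{1-s}/2$ and some $A=A(n,s,\delta)$. The conclusion $u\le k+\gamma r^s/2$ of that lemma is false near $x_1$, by continuity. Hence its measure hypothesis fails, which is \eqref{density}.

\smallskip
\emph{Step 2.} For $x\in B_r(x_0)$ define
\begin{align*}
O(x)&:=\int_{B_R}g_1\left(\frac{u(x)-u(y)}{d_r(x,y)^s}\right)\frac{dy}{d_r(x,y)^{n+s}},\\
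I(x)&:=\int_{B_R\setminus B_{\theta r}(x)}g_1\left(\frac{u(y)-u(x)}{|x-y|^s}\right)\frac{dy}{|x-y|^{n+s}}.
\end{align*}
We claim that, with $c=c(n,s)$,
\begin{equation}\label{inout}
\min\{O(x),I(x)\}\le c\delta r^{-s}.
\end{equation}
Call $y$ a \emph{sink}, of length $d_r(x,y)$, if it contributes a nonzero integrand to $O(x)$. Call it a \emph{source}, of length $|x-y|$, if it does so to $I(x)$. We may assume that both types occur. All lengths are at least $\theta r$, so we can choose a source or sink $z$, of length $a$, such that every source and every sink has length at least $a/2$. Put
\[
\rho:=\left(\frac\zeta{8\delta}\right)^{1/s}a.
\]
By \eqref{delta}, $\rho\ge2a/\theta\ge2r$ and $|z-x_0|\le a+r\le\rho$. So $(z,\rho)$ is good.

Let $w$ be any point of the type opposite to that of $z$. Let $b$ be its length, and put $t=|u(w)-u(x)|/b^s>1$. The value $u(x)$ lies between $u(z)$ and $u(w)$. Also $a+b\ge r$ and $|z-w|\le a+b$. From \eqref{slope}, \eqref{subadd} and \eqref{delta},
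\[
a^s+tb^s<|u(z)-u(w)|\le(1+8\delta)(a+b)^s\le(1+8\delta)b^s+(1-\zeta)a^s.
\]
Hence $t\le1+8\delta$ and $\zeta a^s\le8\delta b^s$. The latter means that $b\ge\rho$, so $d_\rho(z,w)\le a+b\le3b$. Using \eqref{subadd} once more,
\[
|u(z)-u(w)|>a^s+tb^s\ge\zeta a^s+t(a+b)^s\ge\delta\rho^s+t\,d_\rho(z,w)^s.
\]
Therefore
\[
\frac{g_1(t)}{b^{n+s}}\le g_1\left(\frac{|u(z)-u(w)|-\delta\rho^s}{d_\rho(z,w)^s}\right)\frac{3^{n+s}}{d_\rho(z,w)^{n+s}}.
\]
Integration in $w$ gives $O(x)\le3^{n+s}\Phi_+(z,\rho)$ if $z$ is a source, and $I(x)\le3^{n+s}\Phi_-(z,\rho)$ if $z$ is a sink. Since $\Phi_\pm(z,\rho)\le\rho^{-s}\le8\delta\zeta^{-1}(\theta r)^{-s}$, we obtain \eqref{inout}.

\smallskip
\emph{Step 3.} We prove \eqref{G1} at $(x_0,r)$. By symmetry it suffices to rule out $\Phi_+(x_0,r)>r^{-s}$. Assume this inequality, and set
\[
L=3r^{s-1},\qquad\psi(x)=u(x_0)-\delta r^s+L|x-x_0|,\qquad h=\delta r^s/2.
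\]
By \eqref{slope}, $u\le\psi$ in $B_{2r}(x_0)\setminus B_r(x_0)$. Let $\eta$ and $E$ be as in Proposition~\ref{flux} for the ball $B_r(x_0)$. Define
\[
t(y)=\frac{u(x_0)-u(y)-\delta r^s}{d_r(x_0,y)^s},\qquad Y=\{y\in B_R:t(y)>1\}.
\]
On $Y$ we have $\eta=0$, and $t\le2$ by \eqref{slope}. For $x\in E$,
\[
d_r(x,y)^s\le d_r(x_0,y)^s+r^{s-1}|x-x_0|,\qquad d_r(x,y)\le2d_r(x_0,y).
\]
Thus, for $x\in E$ and $y\in Y$,
\[
u(x)-u(y)>t(y)d_r(x_0,y)^s+3r^{s-1}|x-x_0|\ge t(y)d_r(x,y)^s.
\]
It follows that
\[
\min\left\{O(x),\int_YJ(x,y)\,dy\right\}\ge2^{-n-s}\Phi_+(x_0,r)>2^{-n-s}r^{-s}\qquad(x\in E).
\]
For small $\delta$, \eqref{inout} then forces $I(x)\le c\delta r^{-s}$ on $E$. Since $g\le g_1+\ep$ and $\ep<\delta$, we deduce from \eqref{far} that
\[
\Tail((u-u(x))_+;x,\theta r)\le I(x)+c\ep r^{-s}\le c\delta r^{-s}\qquad(x\in E).
\]
We apply Proposition~\ref{flux} with $\rho=\theta r$. Its tail hypothesis follows from \eqref{norm} and \eqref{far}, and $L\rho^{1-s}=1$. We get
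\[
2^{-n-s}r^{-s}\int\eta\,dx\le c\,\delta^{-s}\ep\,r^{n-s}+c\delta r^{-s}\int\eta\,dx,
\]
where $c$ is independent of $\delta$ and $\ep$. Now fix $\delta$ so small that the last term can be absorbed. Then $\int\eta\,dx\le c\delta^{-s}\ep r^n$.

On the other hand, on the set in \eqref{density} with $x_1=x_0$ and the plus sign, we have $u-\psi>(\delta-4\gamma)r^s=h$. Hence $\int\eta\,dx\ge\mu r^n$. For small $\ep$ this is a contradiction.

\smallskip
\emph{Step 4.} We prove \eqref{G2} at $(x_0,r)$. If it fails, then by symmetry we may assume that $u(x_0)-u(x_1)>(1+6\delta)r^s$ for some $x_1$ with $|x_1-x_0|\le r$. For $y$ in the set in \eqref{density} with the minus sign, $d_r(x_0,y)\le(1+\delta)r$ and
\[
\frac{u(x_0)-u(y)-\delta r^s}{d_r(x_0,y)^s}\ge\frac{1+4\delta}{1+\delta}\ge1+\delta.
\]
By \eqref{norm}, $\Phi_+(x_0,r)\ge2^{-n-s}\mu\ep^{-1}r^{-s}$. For small $\ep$ this contradicts Step 3.
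\end{proof}

\begin{proof}[Proof of \eqref{Cs}]
Let $\mathcal C=\{(x,r)\in B_R\times(0,\infty):|x|\le4r/\delta\}$. If $(x_0,r)\in\mathcal C$ and $r<1$, then $x_0\in B_{R/4}$. Moreover, every pair $(x,\rho)$ in the hypothesis of Lemma~\ref{step} lies in $\mathcal C$, because
\[
|x|\le\frac{4\rho}{\delta(1+\delta)}+2\rho\le\frac{4\rho}\delta.
\]
By induction on $j\ge0$, all pairs in $\mathcal C$ with $r\ge(1+\delta)^{-j}$ are good. In particular $(0,r)$ is good for every $r>0$, and \eqref{G2} gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}(b) and (c)]
By \eqref{gp} there is $M=M(p,\nu)$ with $g(Mt)\ge g(t)/\nu$ for all $t>0$. Hence $\sigma_\nu\ge1/M$, and \eqref{T} holds for
\[
T=cr^{-s}\|u\|_{L^\infty(B_r)}+Mg^{-1}(r^s\Tail(4u;x_0,r)),
\]
which we may assume to be positive and finite. Now \eqref{mod} gives (b) with $\alpha=\kappa s/(2M)$.

For (c), choose $p_0$ with $\frac13(4/3)^{p_0-1}\ge D$, so that $g(2t)\ge Dg(t)$ for all $t>0$. If $u\in L^g_s(\R^n)$, then $u$ is continuous by (b), and \eqref{Cs} gives (c).

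In general, define $\bar u$ as the precise representative of $u$ and argue as follows. The tail bound in the proof of \eqref{mod} remains valid at every center $x_1\in B_{r/4}(x_0)$, with initial radius $r/2$ and $T$ replaced by $2T$. Indeed, the points $x$ occurring there lie in $B_{r/2}(x_0)$, we have $|u|\le M_0$ in all of $B_r(x_0)$, and $|x-y|\ge|y-x_0|/2$ for $y\notin B_r(x_0)$. So $\bar u$ is continuous in $B_{r/4}(x_0)$. In the proof of \eqref{Cs}, continuity is needed only at points $x_1$ with $|x_1|\le4/\delta+1$ in the rescaled variables, and any fixed $R\ge16/\delta$ may be used. Taking $R=32/\delta$ places these points in $B_{R/4}$. Thus \eqref{Cs} holds for $\bar u$, and (c) follows.
\end{proof}

\section{Counterexamples and Proof of Theorem~\ref{main}}\label{sec5}

We prescribe a monotone profile and then look for a kernel for which it is a solution. In this section $C$ denotes constants that may also depend on $g$ and on the profile.

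\begin{lemma}\label{profile}
Let $U:\R\to[-1,1]$ be odd and nondecreasing, and of class $C^2$ with $U'>0$ on $(0,1)$. Put $S(x)=U(x)/x^s$ for $x>0$. Assume that
\begin{enumerate}
\item[(a)] $S$ is nonincreasing on $(0,\infty)$, and $x|U''(x)|\le CU'(x)$ on $(0,1)$;
\item[(b)] for each $b>0$, $g(2S(x))\le C_b\,g(bx^{1-s}U'(x))$ on $(0,1)$;
\item[(c)] $x^{(1-s)/2}g(2S(x))\le Cy^{(1-s)/2}g(2S(y))$ for $0<x<y<1$.
\end{enumerate}
Then $u(x)=U(x_n)$ is a weak solution in $B_{1/8}(0)$ for some kernel satisfying \eqref{kernel}.
\end{lemma}

\begin{proof}
We seek $K(x,y)=a(x_n,y_n)|x-y|^{-n}$ with $a$ symmetric and $1\le a\le C$. Integration in $y_1,\dots,y_{n-1}$ replaces $g$ by
\[
\tilde g(t)=\int_{\R^{n-1}}g\big(t(1+|z|^2)^{-s/2}\big)(1+|z|^2)^{-(n+s)/2}dz,
\]
with $\tilde g=g$ if $n=1$. This function is odd and increasing, and $C^{-1}g(t/2)\le\tilde g(t)\le Cg(t)$ for $t\ge0$. In Steps 1 and 2, $x$ and $y$ are real variables, and we write
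\[
j(x,y)=\frac{\tilde g(D^sU(x,y))}{|x-y|^{1+s}},\qquad\Gamma(x)=x^{-s}g(2S(x))\quad(x>0).
\]
The function $\Gamma$ is decreasing, and it is integrable on $(0,1/2)$ by (c).

\smallskip
\emph{Step 1.} We show that, for $0<x<1/2$,
\begin{equation}\label{jbound}
\int_0^\infty|j(x,x+h)+j(x,x-h)|\,dh+\int_\R|j(x,y)||U(x)-U(y)|\,dy\le C\Gamma(x).
\end{equation}
Since $S$ is nonincreasing, $xU'(x)\le U(x)$ on $(0,1)$, and $|U(x)-U(y)|\le S(x)|x^s-y^s|$ for $y>0$. For $y\le0$ we have $U(x)-U(y)\le2U(x-y)\le2S(x)|x-y|^s$. So $|D^sU(x,y)|\le2S(x)$ for all $y\ne x$. Also $|U(x)-U(y)|\le C\min\{1,|x-y|/x\}$. This bounds the second integral, as well as the part of the first where $h\ge x/(2b)$, for any fixed $b\ge1$.

By (a), $|D^sU(x,x\pm h)|=U'(x)h^{1-s}(1+O(h/x))$ for $h\le x/2$. Hence we can fix $b\ge1$ such that, for $\xi=1/h\ge2b/x$, both quotients lie between $U'(x)(\xi+b/x)^{s-1}$ and $U'(x)(\xi-b/x)^{s-1}$. The function $F(\xi)=\tilde g(U'(x)\xi^{s-1})$ decreases to $0$. So the remaining part of the first integral is at most
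\[
\int_{2b/x}^\infty\big[F(\xi-b/x)-F(\xi+b/x)\big]\xi^{s-1}d\xi\le\left(\frac{2b}x\right)^{s-1}\int_{b/x}^{3b/x}F(\xi)\,d\xi\le C\Gamma(x).
\]

\smallskip
\emph{Step 2.} Let $f(x)=\int_0^\infty(j(x,x+h)+j(x,x-h))\,dh$, an odd function. We cancel $f$ by adding a flux. Put $r_k=2^{-k}$ and $I_k=(r_k/2,r_k)$. By \eqref{jbound} and (c), there is $C_1$ such that $F_k:=C_1\Gamma(r_k)$ satisfies $|f|\le F_k/2$ on $I_k$ for all $k\ge3$. Set $\phi=F_k-f\in[F_k/2,3F_k/2]$ on $I_k$. Again by (c),
\[
P_k:=\sum_{i\ge0}F_{k+2i}|I_{k+2i}|\le CF_k|I_k|.
\]
For $k\ge3$ define
\[
e(x,y)=\frac{P_k}{|I_{k-2}||I_k|}\quad(x\in I_{k-2},\ y\in I_k),\qquad e(x,-y)=\frac{\phi(x)\phi(y)}{\int_{I_k}\phi}\quad(x,y\in I_k).
\]
Extend $e$ by the rules $e(y,x)=e(-x,-y)=-e(x,y)$, which are consistent with these formulas, and let $e=0$ elsewhere. For $x\in I_k$, $k\ge3$,
\begin{equation}\label{cancel}
\int_\R e(x,y)\,dy=\frac{P_{k+2}-P_k}{|I_k|}+\phi(x)=-f(x),\qquad\int_\R|e(x,y)|\,dy\le C\Gamma(x).
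\end{equation}
On $I_{k-2}\times I_k$ and on $I_k\times(-I_k)$ we have $0\le e\le C\Gamma(r_k)/r_k$. On the same sets, (a) gives $D^sU\ge C^{-1}r_k^{1-s}U'(r_k)$, so $j\ge C^{-1}\Gamma(r_k)/r_k$ by (b). The function $j$ has the same symmetries as $e$. Hence
\[
a:=1+e/j\ \text{ where }e\ne0,\qquad a:=1\ \text{ elsewhere},
\]
is symmetric and satisfies $1\le a\le C$. By \eqref{jbound}, \eqref{cancel} and oddness, the functions
\[
f_\ep(x)=\int_{|x-y|>\ep}a(x,y)j(x,y)\,dy
\]
satisfy $|f_\ep(x)|\le C\Gamma(|x|)$ and $f_\ep(x)\to0$ as $\ep\to0$, for almost every $|x|<1/8$.

\smallskip
\emph{Step 3.} Let $\Omega=B_{1/8}(0)$. By \eqref{jbound}, $g(D^su)D^su\,K\in L^1(C_\Omega)$, and so $u\in\mathbb W^{s,G}(\Omega)$. For a bounded test function $\eta$, Fubini's theorem and dominated convergence give
\[
\iint_{|x_n-y_n|>\ep}g(D^su)D^s\eta\,K\,dx\,dy=2\int_\Omega\eta(x)f_\ep(x_n)\,dx\longrightarrow0.
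\]
This proves \eqref{weak} for bounded $\eta$. The general case follows by truncating $\eta$, since the integral converges absolutely.
\end{proof}

The next result shows that, for every $g$ that is doubling at infinity, the modulus in \eqref{mod} has the right form.

\begin{proposition}\label{example}
Let $g$ be doubling at infinity and $\nu\in(0,1)$. There are $A>0$, a kernel satisfying \eqref{kernel}, and a bounded weak solution $u$ in $B_{1/8}(0)$ such that
\[
\osc_{B_\rho(0)}u\ge\exp\big(-A-2A\Theta_\nu(\rho^{-s})\big)\quad(0<\rho<1/8),\qquad\lim_{\rho\to0}\rho^{-s}\osc_{B_\rho(0)}u=\infty.
\]
\end{proposition}

\begin{proof}
For $t\ge1$, and with $A$ to be chosen, put
\[
w(t)=A\int_1^\infty\sigma_\nu(\tau)\min\left\{\frac t\tau,\frac\tau t\right\}\frac{d\tau}\tau,\qquad V(t)=\exp\left(-\int_1^tw(\tau)\frac{d\tau}\tau\right).
\]
Then $w$ is of class $C^1$. Since $\tau\sigma_\nu(\tau)$ is increasing and $\sigma_\nu<1$,
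\begin{equation}\label{w}
\frac A2\sigma_\nu(t)\le w(t)\le2A,\qquad t|w'(t)|\le w(t),\qquad\int_1^tw(\tau)\frac{d\tau}\tau\le2A\Theta_\nu(t)+A,
\end{equation}
the last by Fubini's theorem.

The map $t\mapsto x=(V(t)/t)^{1/s}$ is a decreasing $C^2$ diffeomorphism of $[1,\infty)$ onto $(0,1]$. Define $U(x)=V(t)$ on $(0,1]$ and $U=1$ on $[1,\infty)$, and extend $U$ oddly. Then $S(x)=t\le x^{-s}$ on $(0,1]$, and $S(x)\to\infty$ as $x\to0$. For $u(x)=U(x_n)$ we have $\osc_{B_\rho(0)}u=2U(\rho)\ge2V(\rho^{-s})$, so both assertions on the oscillation follow. It remains to check the hypotheses of Lemma~\ref{profile}.

Differentiation gives
\[
\frac{d\log t}{d\log x}=-\frac s{1+w(t)},\qquad\frac{xU'(x)}{U(x)}=\frac{sw(t)}{1+w(t)}.
\]
By \eqref{w}, $\log U'$ is a Lipschitz function of $\log x$, so (a) holds. Moreover,
\[
x^{1-s}U'(x)=\frac{stw(t)}{1+w(t)}\ge C^{-1}g^{-1}(\nu g(t)).
\]
Since $t\ge1$ and $g$ is doubling at infinity, this gives (b).

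For (c), let $\beta=\frac{1-s}{2s}$ and
\[
W(t)=\left(\frac{V(t)}t\right)^\beta g(t)=x^{(1-s)/2}g(t).
\]
By doubling it suffices to show that $W(t_2)\le CW(t_1)$ for $t_2\ge t_1\ge1$. Let $M=\nu^{-1/\beta}$ and $D_M=\sup_{t\ge1}g(Mt)/g(t)$. We have $W\le D_MW(t)$ on $[t,Mt]$, so we only need $W(Mt)\le W(t)$. This is clear if $g(Mt)\le g(t)/\nu$. Otherwise $\sigma_\nu(Mt)>1/M$, and \eqref{w} gives $w\ge A/(2M^2)$ on $[t,Mt]$. Then
\[
W(Mt)\le M^{-\beta A/(2M^2)}D_MW(t)\le W(t),
\]
provided $A$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Local boundedness follows from \eqref{sup}.

\emph{Sufficiency.} Let $u\in\mathcal S(g)$, and let $\nu,\kappa,D$ be the constants of Theorem~\ref{est} for its kernel. Given a compact subset of $\Omega$, fix a small $r$. Then \eqref{T} holds simultaneously at all points $x_0$ of that set, for all large $T$.

If $\Theta_\nu(\infty)=\infty$, then \eqref{mod} gives a locally uniform modulus of continuity. This proves sufficiency in (i).

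Suppose that $\limsup_{t\to\infty}g(2t)/g(t)>D$. Since $D\ge1/\nu$, Lemma~\ref{theta}(a) gives $\Theta_\nu(\infty)=\infty$, so $u$ is continuous. There are arbitrarily large $T$ with $g(2T)\ge Dg(T)$, and \eqref{Cs} gives $u\in C^{0,s}_{\rm loc}(\Omega)$. This covers (iii) and the second alternative in (ii).

Finally, suppose that $\liminf_{t\to\infty}\log g(t)/\log t\ge\gamma>0$. By the preceding paragraph we may assume that $g(2t)\le2Dg(t)$ for large $t$. Then Lemma~\ref{theta}(c) and \eqref{mod} give $u\in C^{0,\alpha}_{\rm loc}(\Omega)$ with $\alpha=\kappa s\,c_*(\nu,\gamma,2D)/2$.

\emph{Necessity.} If $\Theta_\nu(\infty)<\infty$ for some $\nu$, then $g$ is doubling at infinity by Lemma~\ref{theta}(a). The solution in Proposition~\ref{example} is then discontinuous at the origin.

If $g$ is doubling at infinity, the solution in Proposition~\ref{example} with $\nu=1/2$ is not in $C^{0,s}_{\rm loc}$. By Lemma~\ref{theta}(b), it also satisfies
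\[
\osc_{B_\rho(0)}u\ge C^{-1}g(\rho^{-s})^{-C}.
\]
If moreover $\liminf_{t\to\infty}\log g(t)/\log t=0$, the right-hand side equals $\rho^{o(1)}$ along a sequence $\rho\to0$. So $u$ is not H\"older continuous near the origin. This proves necessity in (i)--(iii).

For (iv), take $U(x)=\operatorname{sgn}(x)\min\{|x|,1\}^s$. On $(0,1)$ both $S$ and $x^{1-s}U'$ are constant, so Lemma~\ref{profile} applies for every $g$.
\end{proof}

\end{document}
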